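\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[A short construction of fractional bubble towers]{A short construction of infinite time bubble towers in the fractional heat equation with critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cai, Wang, Wei and Yang on bubble towers for the equation
\[
u_t=-(-\Delta)^su+|u|^{\frac{4s}{n-2s}}u\quad\text{in }\R^n,\qquad 0<s<1,\quad n>6s.
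\]
For every $k\ge2$ there is a global solution asymptotic to an alternating sum of $k$ concentric bubbles as $t\to+\infty$, and a positive ancient solution asymptotic to a sum of $k$ concentric bubbles as $t\to-\infty$. The relative error tends to zero uniformly in space. The proof needs no gluing system and no correction of the ansatz. A single power weight is a barrier for the whole tower, and Brouwer's theorem selects the initial condition.
\end{abstract}
\maketitle

\section{Introduction}

We study concentration in infinite time for the equation
\begin{equation}\label{heat}
u_t=-(-\Delta)^su+|u|^{p-1}u,\qquad x\in\R^n,\qquad p=\frac{n+2s}{n-2s},
\end{equation}
where $0<s<1$ and $(-\Delta)^s$ is the Fourier multiplier with symbol $|\xi|^{2s}$. For a suitable constant $\alpha_{n,s}>0$, the bubble
\[
U(y)=\alpha_{n,s}(1+|y|^2)^{-\frac{n-2s}{2}}
\]
is a steady state \cite{Lieb}. So are its rescalings $U_{[\mu]}$, where $h_{[\mu]}(x)=\mu^{-\frac{n-2s}{2}}h(x/\mu)$. A bubble tower is a solution that resembles a signed sum of such rescalings with widely separated scales.

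For $s=1$ and $n\ge7$, del Pino--Musso--Wei \cite{DMW} constructed alternating towers as $t\to+\infty$, and Sun--Wei--Zhang \cite{SWZ} constructed positive ancient towers. Both papers use inner-outer gluing. Kim--Merle \cite{KM} classified radial towers in these dimensions by an energy method based on corrected multi-bubble profiles. They remarked that their method, combined with shooting, would give a construction in $\dot H^1$. Jeong--Kim \cite{JK} recently gave a construction in $\dot H^1$ by modulation and shooting for $n=6$.

For $0<s<1$, Musso--Sire--Wei--Zheng--Zhou \cite{MSWZZ} obtained bubbling at distinct points of a bounded domain. Towers are due to Cai--Wang--Wei--Yang \cite{CWWY}, whose gluing proof is the only one we know in the fractional case. Our purpose is to prove their two theorems by a simpler argument. Set
\[
\mu_{0,j}(t)=\beta_j|t|^{-\alpha_j},\qquad \alpha_j=\frac1{2s}\Big(\frac{n-2s}{n-6s}\Big)^{j-1}-\frac1{2s},
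\]
where the numbers $\beta_j>0$ are given by \eqref{beta} below.

\begin{theorem}\label{th1}
Let $0<s<1$, $n>6s$ and $k\ge2$. There are $\sigma_0,C>0$ and a bounded continuous radial function $u_0\in H^s(\R^n)$ such that the solution of \eqref{heat} with $u(\cdot,0)=u_0$ is global and
\begin{equation}\label{main1}
\Big|u(\cdot,t)-\sum_{j=1}^k(-1)^{j-1}U_{[\mu_{0,j}(t)]}\Big|\le Ct^{-\sigma_0}\sum_{j=1}^kU_{[\mu_{0,j}(t)]}\quad\text{in }\R^n,\quad t\ge1 .
\end{equation}
In particular, $u$ blows up in infinite time exactly at $0$. Moreover, there are $\mu_j(t)=\beta_jt^{-\alpha_j}(1+o(1))$ such that, uniformly in $x\in\R^n$,
\begin{equation}\label{main2}
u(x,t)=(1+o(1))\sum_{j=1}^k(-1)^{j-1}\mu_j(t)^{-\frac{n-2s}2}U\Big(\frac{x}{\mu_j(t)}\Big)\quad\text{as }t\to+\infty .
\end{equation}
\end{theorem}

The corresponding result for ancient solutions is the following.

\begin{theorem}\label{th2}
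Let $0<s<1$, $n>6s$ and $k\ge2$. There are $\sigma_0>0$ and a positive radial solution of \eqref{heat} in $\R^n\times(-\infty,0)$ such that, uniformly in $x\in\R^n$,
\[
u(x,t)=\big(1+O(|t|^{-\sigma_0})\big)\sum_{j=1}^k\mu_{0,j}(t)^{-\frac{n-2s}2}U\Big(\frac{x}{\mu_{0,j}(t)}\Big)\quad\text{as }t\to-\infty .
\]
In particular, $u$ blows up backward in infinite time exactly at $0$.
\end{theorem}

\begin{remark}
The sum in \eqref{main2} changes sign, and a formula of this kind is usually read in the sense of \eqref{main1}. We also prove it literally, by matching the nodal spheres. This is a separate last step and plays no role in the construction.
\end{remark}

We solve the Cauchy problem for a finite dimensional family of data and show that one solution stays close to the plain sum of bubbles. Two choices make the argument short.
\begin{itemize}
\item[(1)] The remainder is measured by one weight, essentially $|t|^{-p/2}|x|^{-b}$ with $b=\frac{n-2s}{2}-sp$. It serves all bubbles at once and is a strict supersolution away from their cores. It replaces the families of piecewise weights in \cite{CWWY}. The operator $(-\Delta)^s$ never acts on a cut-off of the solution, so there are no commutators.
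\item[(2)] The scales solve an explicit relaxation equation, in place of orthogonality conditions. The limiting linear problem in each core then has exactly one bounded ancient mode. One compactness argument gives both the estimate in the cores and the transversality needed for shooting.
\end{itemize}
Thus we need no elliptic correction, no solvability theory for linear inner and outer problems, and no fixed point theorem for a coupled system. The two time directions are treated together.

Several ideas are borrowed. The ansatz and the formal law for the scales are those of \cite{DMW,SWZ,CWWY}. Linear estimates by rescaling and a Liouville theorem appear in \cite{DDW,MSWZZ}. Combining barriers in the necks with compactness in the cores is familiar from elliptic problems, see \cite{DSW}. Correcting a scale by a scalar product with the scaling direction is standard in modulation theory, see \cite{KM}. A relaxation equation for a modulation parameter is used for travelling waves in \cite{St}. The shooting argument follows \cite{MZ,CMM}, and it is applied to towers in \cite{HK,JK}. No lemma of these papers is used. From the literature we take only the spectrum of the linearization at $U$ and the bounds on the fractional heat kernel.

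Section 2 introduces the ansatz and the weight, and Section 3 the system that we solve. Sections 4 and 5 estimate the remainder outside and inside the cores. The theorems are proved in Section 6. Elementary computations are collected in Appendices A and B.

We use the following notation:
\[
A=(-\Delta)^s,\qquad m=\frac{n-2s}2,\qquad f(u)=|u|^{p-1}u,\qquad \la x\ra=(1+|x|^2)^{1/2}.
\]
Then $mp=m+2s$ and $m(p+1)=n$. The condition $n>6s$ is equivalent to $m>2s$, and also to $p<2$. The scalar product and norm of $L^2(\R^n)$ are $\la\cdot,\cdot\ra$ and $\|\cdot\|$. The function $\chi:[0,\infty)\to[0,1]$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Constants in $\lesssim$, $\approx$ and $O(\cdot)$ depend only on $n,s,k$ and on fixed exponents. The letter $\delta$ denotes a positive number depending only on $n,s,k$, which may decrease from line to line. Only finitely many values of $\delta$ occur, and we fix $\sigma\in(0,\frac12)$ smaller than all of them. All functions are radial.

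\section{The ansatz and the weight}

Let $T$ be large. We consider two cases:
\[
\begin{array}{llll}
\text{forward:}& I=[t_0,\infty),& t_0=T,&\iota_j=(-1)^{j-1},\\[2pt]
\text{backward:}& I=[t_0,-T),& t_0<-T\text{ arbitrary},&\iota_j=1 .
\end{array}
\]
In both cases $\iota_j\iota_{j-1}=-\operatorname{sgn}t$ on $I$. Until the proofs of the theorems, $o(1)$ denotes a quantity that tends to zero as $T\to\infty$, uniformly in $t_0$, in $t$ and in the initial data considered.

Put $V=pU^{p-1}$ and $Z=mU+y\cdot\nabla U$. Then $AZ=VZ$ and $|Z|+|y\cdot\nabla Z|\lesssim U$, and $U\in L^2$. Define
\begin{equation}\label{beta}
c=\frac{mU(0)\int U^p}{\|Z\|^2},\qquad \beta_1=1,\qquad c\,\beta_j^{m-2s}=\alpha_j\beta_{j-1}^m,\qquad \eps_j(t)=\frac{\mu_{0,j}(t)^{2s}}{|t|}.
\end{equation}
Since $\alpha_1=0$ and $(m-2s)\alpha_j=m\alpha_{j-1}+1$, we have $\mu_{0,1}=1$ and
\begin{equation}\label{law}
c\,(\mu_{0,j}/\mu_{0,j-1})^m=\alpha_j\eps_j,\qquad 2\le j\le k .
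\end{equation}
For scales $\mu_j=e^{\ell_j}\mu_{0,j}$ with $|\ell_j|\le1$ we write
\[
U_j=U_{[\mu_j]},\quad Z_j=Z_{[\mu_j]},\quad V_j=pU_j^{p-1},\quad \lambda_j=\frac{\mu_j}{\mu_{j-1}},\qquad \bar U=\sum_{j=1}^k\iota_jU_j .
\]
We shall often use that $\eps_j\lesssim|t|^{-1}$ for all $j$, and that
\begin{equation}\label{sizes}
\lambda_j^m\approx\eps_j\lesssim|t|^{-\delta}\eps_{j-1}\qquad\text{for }j\ge2 .
\end{equation}

The weight is
\[
\Theta(x,t)=|t|^{-\theta}r^{-b},\qquad \theta=\frac p2,\qquad b=m-2s\theta,\qquad r=(|x|^2+\rho^2)^{1/2},\qquad \rho=|t|^{-1/n}\mu_{0,k}.
\]
Note that $\frac12<\theta<1$ and $0<b<m$. The radius $\rho$ is much smaller than every $\mu_j$, and only serves to make $\Theta$ bounded. For each $j$, in terms of $z=r/\mu_j$,
\begin{equation}\label{scal}
\Theta\approx\mu_j^{-m}\eps_j^\theta z^{-b},\qquad U_j\approx\mu_j^{-m}\la z\ra^{-2m}.
\end{equation}

\begin{lemma}\label{weight}
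There is $c_0>0$ such that $A\Theta\ge c_0r^{-2s}\Theta$. Moreover $|\partial_t\Theta|\lesssim\Theta/|t|$, and
\begin{equation}\label{small}
\Theta\lesssim|t|^{-\delta}\sum_jU_j\qquad\text{for }|x|\le\mu_1 .
\end{equation}
\end{lemma}

\begin{proof}
By scaling in $v$, $\la x\ra^{-b}=C\int_0^\infty(\la x\ra^2+v)^{-m}v^{m-\frac b2-1}dv$. The function $(\la x\ra^2+v)^{-m}$ is a multiple of the bubble of scale $\sqrt{1+v}$. Hence
\[
A\la x\ra^{-b}=C'\int_0^\infty\frac{(1+v)^s\,v^{m-\frac b2-1}}{(\la x\ra^2+v)^{m+2s}}\,dv\ge C'\int_0^\infty\frac{v^{s+m-\frac b2-1}}{(\la x\ra^2+v)^{m+2s}}\,dv=c_0\la x\ra^{-b-2s}.
\]
Rescaling by $\rho$ gives the first claim. The second is immediate.

For $|x|\le\mu_k$ we have $\Theta\le|t|^{\frac bn-\theta}\mu_{0,k}^{-b}\lesssim|t|^{-\delta}U_k$, because $\frac bn<\frac12<\theta$. For $\mu_j\le|x|\le\mu_{j-1}$, \eqref{sizes} and the weighted arithmetic-geometric mean inequality give
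\[
\mu_j^m(U_j+U_{j-1})\approx z^{-2m}+\eps_j\ge\eps_j^{1-\frac b{2m}}z^{-b}.
\]
Since $1-\frac b{2m}=\frac12+\frac{s\theta}m<\frac12+\frac sm=\theta$, \eqref{small} follows from \eqref{scal}.
\end{proof}

\section{The modulated system}

We use the following fact, see \cite[Section 2 and Proposition 1]{CFW} and also \cite{DDS}. The eigenfunctions of $Ah=\kappa U^{p-1}h$ correspond to spherical harmonics under stereographic projection and form an orthogonal basis of $\dot H^s(\R^n)$. The lowest eigenvalue is $1$, with eigenspace $\R U$. The next is $p$, with eigenspace spanned by $Z$ and the $\partial_iU$.

Consider the self-adjoint operator $L=A-V$ on radial $L^2$ functions. By the above, $\ker L=\R Z$, and $\la Lh,h\ra\ge0$ when $h\perp U^p$. Also $\la LU,U\ra<0$. So the negative spectral subspace of $L$ is spanned by one function $Y$, with $LY=-e_0Y$ and $e_0>0$. It is bounded, because $|Y|\le|e^{-L}Y|\le e^{\sup V}e^{-A}|Y|$. From $Y=(A+e_0)^{-1}(VY)$ we see that $Y$ is continuous and $|Y|\le A^{-1}(V|Y|)$. Lemma \ref{decay} then gives $|Y|\lesssim U$. Define
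\[
\K h=Vh-\la h,VZ\ra Z,\qquad \tY=Y-\frac{\la Y,VZ\ra}{e_0+\la Z,VZ\ra}Z .
\]
Then $\tY\ne0$, $|\tY|\lesssim U$ and $(\K-A)\tY=e_0\tY$. We normalize $Y$ and fix a radial $\psi\in C_c^\infty(\R^n\setminus\{0\})$ so that
\begin{equation}\label{norm}
|\tY(y)|\le\frac1{4k}\la y\ra^{-b},\qquad\la\tY,\psi\ra=1 .
\end{equation}

We write $u=\bar U+\varphi$ and consider the system
\begin{equation}\label{sys}
u_t+Au=f(u),\qquad \frac{\dot\mu_j}{\mu_j}=-\iota_j\mu_j^{-2s}\la\varphi,V_jZ_j\ra,\quad j=1,\dots,k .
\end{equation}
The first equation does not involve the scales. The others only select the decomposition of $u$. Since $\partial_tU_j=-\frac{\dot\mu_j}{\mu_j}Z_j$, the remainder solves
\begin{equation}\label{eqphi}
\varphi_t+A\varphi=\sum_j\K_j\varphi+E,
\end{equation}
where
\[
\K_j\varphi=V_j\varphi-\mu_j^{-2s}\la\varphi,V_jZ_j\ra Z_j,\qquad E=f(\bar U+\varphi)-\sum_j\iota_jU_j^p-\sum_jV_j\varphi .
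\]

Let $J=\{1\}$ in the forward case and $J=\{2,\dots,k\}$ in the backward case. The initial data depend on
\[
\zeta=\big((\zeta_j)_{1\le j\le k},(\zeta'_j)_{j\in J}\big)\in Q=[-2,2]^{k+|J|}.
\]
With $\zeta'_j=0$ for $j\notin J$, we prescribe at $t=t_0$
\begin{equation}\label{data}
\ell_j=\zeta_j'|t_0|^{-\sigma/j},\qquad u=U+\chi\Big(\frac{|x|}{|t_0|^{1/2s}}\Big)\Big(\bar U-U+\sum_j\zeta_j\eps_j^\theta\tY_{[\mu_{0,j}]}\Big).
\end{equation}
The cut-off gives $u$ the same tail as $U$.

Let $\mathcal X$ be the space of continuous radial $v$ with $v/U\to0$ at infinity, normed by $\sup|v/U|$. Since $AU\ge0$, we have $e^{-\tau A}U\le U$. Hence $e^{-\tau A}$ is a contraction semigroup on $\mathcal X$. It is strongly continuous because $|Ah|\lesssim_h U$ for $h\in C_c^\infty$. The map $v\mapsto f(U+v)-f(U)$ is Lipschitz on bounded subsets of $\mathcal X$. So \eqref{sys}, \eqref{data} has a unique local solution, in the sense of Duhamel's formula, with $u-U$ continuous in $\mathcal X$. It depends continuously on $\zeta$, and it continues as long as $\|u-U\|_{\mathcal X}$ and the $\ell_j$ stay bounded. By Lemma \ref{reg} it is classical for $t>t_0$.

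We monitor the continuous quantity
\[
\N(t)=\max\Big\{\sup_x\frac{|\varphi|}\Theta,\quad\sup_x|x|^{2m}|\varphi|,\quad\max_j\frac{|t|^{\sigma/j}|\ell_j|}3\Big\}
\]
and call $[t_0,t']\subset I$ \emph{admissible} if the solution exists there and $\N\le1$. This bound excludes blow-up in finite time. We also set
\[
\phi_j(y,t)=\eps_j^{-\theta}\mu_{0,j}^m\,\varphi(\mu_{0,j}y,t),\qquad a_j(t)=\la\phi_j(\cdot,t),\psi\ra .
\]
The bound on the $\ell_j$ in $\N\le 1$ and \eqref{sizes} give
\begin{equation}\label{tail}
|\bar U-U|\lesssim|t|^{-\sigma}U+\sum_{j\ge2}U_j\lesssim|t|^{-\sigma}|x|^{-2m}.
\end{equation}

\begin{lemma}\label{init}
For $T$ large and $\zeta\in Q$ we have $\N(t_0)<1$, and $\phi_j(\cdot,t_0)=\zeta_j\tY+o(1)$ locally uniformly in $\R^n\setminus\{0\}$. Moreover,
\begin{equation}\label{v0}
|u(x,t_0)-U(x)|\lesssim\min\big\{|t_0|^{-\sigma}|x|^{-2m},\,|x|^{-2m-2s\sigma}\big\}.
\end{equation}
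\end{lemma}

\begin{proof}
We have $\varphi(t_0)=\chi\sum_j\zeta_j\eps_j^\theta\tY_{[\mu_{0,j}]}+(1-\chi)(U-\bar U)$. All terms are $O(|t_0|^{-\sigma}|x|^{-2m})$. Together with \eqref{tail} and the support of $\chi$, this gives \eqref{v0}. The last term is supported in $|x|^{2s}\ge|t_0|$, where $|x|^{-2m}\lesssim|x|^{-m}\Theta=o(\Theta)$. By \eqref{norm}, each term of the sum is at most $\Theta/(2k)$. Hence $\N(t_0)<1$. Finally, by \eqref{scal} the $i$-th term is $O(z^b\la z\ra^{-2m}\Theta)$ with $z=r/\mu_i$. This is $o(\Theta)$ where $|x|\approx\mu_j$ and $j\ne i$.
\end{proof}

On an admissible interval we have
\begin{equation}\label{basic}
|\varphi|\lesssim|t|^{-\theta/2}r^{-m},\qquad |\varphi|\lesssim|x|^{-m}\Big(\frac{|x|^{2s}}{|t|}\Big)^\nu\ \ (0\le\nu\le\theta),\qquad|\la\varphi,V_jZ_j\ra|\lesssim\eps_j^\theta .
\end{equation}
For the first bound, use $|\varphi|\le\Theta$ if $r\le1$ and $|\varphi|\le(\Theta|x|^{-2m})^{1/2}$ if $r\ge1$. The second interpolates between the first and $|\varphi|\le|t|^{-\theta}|x|^{-b}$. The third follows from \eqref{scal}. The next lemma is proved in Appendix A.

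\begin{lemma}\label{error}
On an admissible interval,
\[
|\K_j\varphi|\lesssim\min\Big\{\frac r{\mu_j},\frac{\mu_j}r\Big\}^s\,r^{-2s}\Theta,\qquad|E|\lesssim|t|^{-\delta}r^{-2s}\Theta .
\]
\end{lemma}

In Sections 4 and 5, $T$ is large and $t$ belongs to an admissible interval.

\section{The outer estimates}

First we show that $|\varphi|$ can reach the barrier only in the core of a bubble.

\begin{lemma}\label{touch}
There is $R>1$, independent of $T$, with the following property. If $t>t_0$ and $|\varphi(x,t)|=\Theta(x,t)$, then $R^{-1}\le|x|/\mu_{0,j}\le R$ for some $j$.
\end{lemma}

\begin{proof}
For one choice of sign, $\pm\varphi-\Theta$ attains its maximum over $\R^n\times[t_0,t]$ at $(x,t)$. Hence $(\partial_t+A)(\pm\varphi-\Theta)\ge0$ at this point. By \eqref{basic}, $\Theta\lesssim|t|^{-\theta/2}r^{-m}$ there, that is, $r^{2s}\lesssim|t|^{1/2}$. So Lemma \ref{weight} gives
\[
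|\varphi_t+A\varphi|\ge(\partial_t+A)\Theta\ge\big(c_0-C|t|^{-1/2}\big)r^{-2s}\Theta .
\]
By \eqref{eqphi} and Lemma \ref{error}, this forces $r\approx\mu_j$ for some $j$. As $\rho=o(\mu_j)$, we get $|x|\approx\mu_{0,j}$.
\end{proof}

Next we improve the second bound in $\N$ by comparing $u$ with the fixed function $U$.

\begin{lemma}\label{far}
We have $|\varphi|\lesssim|t|^{-\sigma}|x|^{-2m}$.
\end{lemma}

\begin{proof}
Let $v=u-U$ and $H=\min\{|x|^{-m-s},|x|^{-2m+s}\}$. Then $U\lesssim H$ and $U_j\lesssim\mu_j^sH$. Also $|\varphi|\le|t|^{-\delta}H$. Indeed, $\Theta\le|t|^{-\theta}H$ for $|x|\le1$, and for $|x|\ge1$ we interpolate between $|\varphi|\le|t|^{-\theta}$ and $|\varphi|\le|x|^{-2m}$. By the first inequality in \eqref{tail}, $|v|\lesssim|t|^{-\sigma}H$. Therefore
\[
|v_t+Av|=|f(U+v)-f(U)|\lesssim|t|^{-\sigma}H^p .
\]
Since $(m+s)p<n<(2m-s)p$, the function $H^p$ is integrable and $O(|x|^{-n})$. Duhamel's formula and Lemma \ref{kernel}(b),(c) give
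\[
|v(t)|\le e^{-(t-t_0)A}|v(t_0)|+C|t|^{-\sigma}|x|^{-2m}.
\]
By Lemma \ref{kernel}(a), the first term is also $O(|t|^{-\sigma}|x|^{-2m})$. To see this, use the first bound in \eqref{v0} if $|t|\le2|t_0|$, and the second if $t\ge2t_0>0$. We conclude by \eqref{tail}.
\end{proof}

\section{The inner estimates}

We begin with the limiting problem in a core.

\begin{proposition}\label{liouville}
Let $\phi$ be radial and continuous on $(\R^n\setminus\{0\})\times(-\infty,0]$, with $|\phi|\le C|y|^{-b}$. Suppose that $\phi_\tau+A\phi=\K\phi$ in the sense of Duhamel's formula. Then $\phi=ae^{e_0\tau}\tY$ for some $a\in\R$.
\end{proposition}

\begin{proof}
Let the initial time in Duhamel's formula tend to $-\infty$. The free term disappears by Lemma \ref{kernel}(a). So $M=\sup_\tau|\phi(\cdot,\tau)|$ satisfies $M\lesssim A^{-1}(VM+U)$, and Lemma \ref{decay} gives $M\lesssim|y|^{2s-2m}$. As $m>2s$, the product $MZ$ is integrable. Hence $g(\tau)=\la\phi,Z\ra/\|Z\|^2$ is bounded. Testing the equation with $Z$ gives $\dot g=-\la\phi,VZ\ra$.

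It follows that $\phi^\perp=\phi-gZ$ solves $\phi^\perp_\tau+A\phi^\perp=V\phi^\perp$. The same argument, now with the second part of Lemma \ref{decay}, gives $|\phi^\perp|\lesssim U$. Thus $\phi^\perp$ is bounded in $L^2$, and $\phi^\perp(\tau)=e^{-(\tau-\tau')L}\phi^\perp(\tau')$ for $\tau'<\tau$. Letting $\tau'\to-\infty$, we see that the spectral projection of $\phi^\perp(\tau)$ on $[\eta,\infty)$ vanishes for each $\eta>0$. Since $\phi^\perp\perp Z$, we obtain $\phi^\perp=ae^{e_0\tau}Y$.

Consequently $\phi-ae^{e_0\tau}\tY=\tilde g(\tau)Z$ with $\tilde g$ bounded. The equation gives $\tilde g'=-\la Z,VZ\ra\tilde g$, where $\la Z,VZ\ra>0$. Boundedness on $(-\infty,0]$ forces $\tilde g=0$.
\end{proof}

\begin{proposition}\label{core}
For $j=1,\dots,k$ we have
\[
\phi_j(\cdot,t)=a_j(t)\tY+o(1)\ \text{ locally uniformly in }\R^n\setminus\{0\},\qquad \mu_{0,j}^{2s}\,\dot a_j=e_0a_j+o(1).
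\]
\end{proposition}

\begin{proof}
Take any sequence of solutions with $T\to\infty$, and of times $t$ in admissible intervals. We omit the index. It suffices to prove the assertions along a subsequence. Freeze $\mu=\mu_{0,j}(t)$ and $\eps=\eps_j(t)$, and put
\[
w(y,\tau)=\eps^{-\theta}\mu^m\varphi(\mu y,t+\mu^{2s}\tau),\qquad \tau_0:=\mu^{-2s}(t_0-t)\le\tau\le0 .
\]
We may assume that $\tau_0$ is bounded or tends to $-\infty$. We have $\mu^{2s}/|t|\to0$ and $\ell_i\to0$. So on bounded intervals of $\tau$, $\mu_j/\mu\to1$, while $\mu_i/\mu$ tends to $0$ or $\infty$ for $i\ne j$. On such intervals, \eqref{eqphi} and Lemma \ref{error} give
\[
|w|\le(1+o(1))|y|^{-b},\qquad w_\tau+Aw=\K w+G,\qquad|\K w|+|G|\lesssim|y|^{-b-2s},
\]
and $G\to0$ locally uniformly in $y\ne0$.

For $\tau<\tau_0$ define $w=\zeta_je^{e_0(\tau-\tau_0)}\tY$, which solves $w_\tau+Aw=\K w$. If $\tau_0$ is bounded, the jump of $w$ at $\tau_0$ is $O(|y|^{-b})$, and it tends to zero locally uniformly in $y\ne0$ by Lemma \ref{init}. Thus the jump and $G$ are bounded by $o(1)(|y|^{-\gamma}+|y|^{-\gamma'})$, for fixed $0<\gamma<b$ and $b+2s<\gamma'<n$. By Lemma \ref{kernel}(a), for each fixed $\tau'<0$,
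\begin{equation}\label{duh}
w(\tau)=e^{-(\tau-\tau')A}w(\tau')+\int_{\tau'}^\tau e^{-(\tau-l)A}\K w(l)\,dl+o(1)
\end{equation}
locally uniformly in $y\ne0$ and $\tau\in(\tau',0]$.

The first two terms on the right are locally equicontinuous in this set. Indeed, the times $l\in[\tau-\eta,\tau]$ contribute $O(\eta|y|^{-b-2s})$. The rest is an integral of dominated functions against a continuous kernel satisfying \eqref{K}. Hence a subsequence of $w$ converges locally uniformly on $(\R^n\setminus\{0\})\times(-\infty,0]$. By dominated convergence in \eqref{duh}, the limit satisfies the hypotheses of Proposition \ref{liouville}. So it equals $ae^{e_0\tau}\tY$. Since $w(\cdot,0)=\phi_j(\cdot,t)$, \eqref{norm} gives $a_j(t)\to a$, and the first assertion follows.

Finally, the logarithmic derivatives of $\eps_j$ and $\mu_{0,j}$ are $O(1/|t|)$, and $|A\psi|\lesssim\la y\ra^{-n-2s}$. Therefore
\[
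\mu^{2s}\dot a_j(t)=\la\K w(0)+G(0),\psi\ra-\la w(0),A\psi\ra+O(\eps)\longrightarrow a\la(\K-A)\tY,\psi\ra=e_0a .\qedhere
\]
\end{proof}

It remains to find the law of the scales. The bound $|\dot\mu_j/\mu_j|\lesssim\mu_j^{-2s}\eps_j^\theta$ given by \eqref{sys} and \eqref{basic} is too weak for this, so we correct $\ell_j$ by a small term. Let
\[
h_j=u-\iota_jU_j,\qquad P_j=-\iota_j\frac{\la h_j,Z_j\ra}{\mu_j^{2s}\|Z\|^2},\qquad X_j=|t|^{\sigma/j}(\ell_j+P_j).
\]

\begin{lemma}\label{scales}
We have $X_j=|t|^{\sigma/j}\ell_j+o(1)$ and
\[
t\dot X_j=\kappa_jX_j+o(1),\qquad\kappa_j=\frac\sigma j-(m-2s)\alpha_j .
\]
Moreover, $\kappa_j/t>0$ for $j\in J$, and $\kappa_j/t<0$ for $j\notin J$.
\end{lemma}

\begin{proof}
With $N_j(h)=f(\iota_jU_j+h)-f(\iota_jU_j)-V_jh$, we have
\[
\partial_th_j+(A-V_j)h_j=N_j(h_j)+\iota_j\frac{\dot\mu_j}{\mu_j}Z_j .
\]
This holds in the mild sense in $L^2$, so we may test it with $Z_j\in H^{2s}$. Recall that $(A-V_j)Z_j=0$, $\|Z_j\|^2=\mu_j^{2s}\|Z\|^2$ and $|\mu_j\partial_{\mu_j}Z_j|\lesssim U_j$. We obtain
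\[
\frac{\dot\mu_j}{\mu_j}+\dot P_j=-\iota_j\frac{\la N_j(h_j),Z_j\ra}{\mu_j^{2s}\|Z\|^2}+O\Big(\frac{|\dot\mu_j|}{\mu_j}\,\mu_j^{-2s}\la|h_j|,U_j\ra\Big).
\]
Lemma \ref{proj} states that
\begin{equation}\label{two}
\mu_j^{-2s}\la|h_j|,U_j\ra\lesssim|t|^{-\delta}\eps_j^{1-\theta},\qquad\la N_j(h_j),Z_j\ra=-\iota_{j-1}c\|Z\|^2\lambda_j^m+O(|t|^{-\delta}\eps_j),
\end{equation}
where the term with $\lambda_j$ is absent for $j=1$. Hence $P_j=O(|t|^{-\delta})$. Since $\mu_j^{-2s}\eps_j\approx1/|t|$, we also get
\[
\frac{\dot\mu_j}{\mu_j}+\dot P_j=-(\operatorname{sgn}t)\,c\,\lambda_j^m\mu_j^{-2s}+O(|t|^{-1-\delta}).
\]
By \eqref{law}, and with $\ell_0=0$, this reads
\[
t\frac d{dt}(\ell_j+P_j)=-\alpha_j\big(e^{(m-2s)\ell_j-m\ell_{j-1}}-1\big)+O(|t|^{-\delta}).
\]
The quantities $\ell_{j-1}$, $\ell_j^2$ and $|t|^{-\delta}$ are all $o(|t|^{-\sigma/j})$, which gives the equation for $X_j$. Finally $\kappa_1=\sigma>0$, while $\kappa_j<0$ for $j\ge2$ because $(m-2s)\alpha_j\ge1$.
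\end{proof}

\section{The shooting problem}

\begin{proposition}\label{shoot}
Let $T$ be sufficiently large, independently of $t_0$. For some $\zeta\in Q$, the solution of \eqref{sys}, \eqref{data} exists on all of $I$ and satisfies $\N\le1$.
\end{proposition}

\begin{proof}
Let $\Xi(t,\zeta)=\big((a_j)_{1\le j\le k},(X_j)_{j\in J}\big)$, and let $|\cdot|$ be the maximum norm. Lemmas \ref{init} and \ref{scales} give
\begin{equation}\label{start}
\Xi(t_0,\zeta)=\zeta+o(1),\qquad X_j(t_0)=o(1)\quad\text{for }j\notin J .
\end{equation}

We claim that $\N(t')<1$ if $[t_0,t']$ is admissible, $t'>t_0$ and $|\Xi|\le1$ on $[t_0,t']$. For $j\notin J$, Lemma \ref{scales} shows that $X_j\dot X_j<0$ whenever $|X_j|=1$. So $|X_j|\le1$ for all $j$, and $|t|^{\sigma/j}|\ell_j|\le1+o(1)$. By Lemma \ref{far}, $\sup|x|^{2m}|\varphi|=o(1)$. Suppose finally that $\sup|\varphi|/\Theta=1$ at time $t'$. The supremum is attained, since $\varphi/\Theta\to0$ at infinity. By Lemma \ref{touch} it is attained at a point $\mu_{0,j}y$ with $R^{-1}\le|y|\le R$. There $|\phi_j|=(1+o(1))|y|^{-b}$. But Proposition \ref{core}, \eqref{norm} and $|a_j|\le1$ give $|\phi_j|\le\frac14|y|^{-b}+o(1)$. This contradiction proves the claim.

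Let $t_*(\zeta)$ be the supremum of the $t'$ such that $[t_0,t']$ is admissible and $|\Xi|<1$ on it. If $|\Xi(t_0,\zeta)|\ge1$, put $t_*(\zeta)=t_0$. Suppose that $t_*(\zeta)<\sup I$ for every $\zeta\in Q$. The solution continues beyond $t_*$. By the claim and Lemma \ref{init}, $\N<1$ on $[t_0,t_*]$ and slightly beyond. Hence $|\Xi(t_*,\zeta)|\ge1$.

By Proposition \ref{core} and Lemma \ref{scales}, any coordinate of $\Xi$ with modulus at least $1$ has strictly increasing modulus. So $|\Xi|>1$ immediately after $t_*$, whereas $|\Xi|<1$ before $t_*$. Continuous dependence on $\zeta$ now shows that $t_*$ is continuous. Thus $\zeta\mapsto\Xi(t_*(\zeta),\zeta)$ is a continuous map on $Q$ without zeros. On $\partial Q$, \eqref{start} shows that $t_*=t_0$ and that this map is within distance $1$ of the identity. This contradicts Brouwer's theorem.
\end{proof}

For the solution of Proposition \ref{shoot}, use \eqref{small} where $|x|\le\mu_1$ and Lemma \ref{far} elsewhere. This gives $|\varphi|\lesssim|t|^{-\sigma}\sum_jU_j$. Also $|U_j-U_{[\mu_{0,j}]}|\lesssim|\ell_j|U_{[\mu_{0,j}]}$. With $\sigma_0=\sigma/k$, we conclude that
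\begin{equation}\label{final}
\Big|u-\sum_j\iota_jU_{[\mu_{0,j}]}\Big|\lesssim|t|^{-\sigma_0}\sum_jU_{[\mu_{0,j}]}\qquad\text{in }\R^n\times I,
\end{equation}
with a constant independent of $T$ and $t_0$. We now fix $T$ large. From here on, $o(1)$ refers to $|t|\to\infty$.

\begin{proof}[Proof of Theorem \ref{th2}]
Take the backward case and let $t_0\to-\infty$. By \eqref{final}, the solutions are uniformly bounded on bounded time intervals. By Duhamel's formula they are locally equicontinuous, as after \eqref{duh}. A subsequence converges locally uniformly to a solution on $(-\infty,-T)$ that satisfies \eqref{final}. All $\iota_j$ equal $1$ and $T$ is large, so this solution is positive. Translating time by $T$ changes the $\mu_{0,j}$ by factors $1+O(1/|t|)$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Take the forward case and translate time by $T$. The datum \eqref{data} is bounded, continuous and in $H^s$, and \eqref{final} gives \eqref{main1}. In particular $|u(0,t)|\to\infty$, while $|u|\le C|x|^{-2m}$.

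It remains to obtain the literal form \eqref{main2}. For $2\le j\le k$, evaluate $\bar\mu_j=(\mu_{0,j-1}\mu_{0,j})^{1/2}$ and the $\mu_{0,i}$ at time $t$, and set
\[
w(y,\tau)=\mu_{0,j-1}^m\,u(\bar\mu_jy,t+\bar\mu_j^{2s}\tau),\qquad-1\le\tau\le0 .
\]
By \eqref{main1}, $|w|\le C(1+|y|^{-2m})$, and $w\to\iota_j\alpha_{n,s}(|y|^{-2m}-1)$ locally uniformly in $y\ne0$ as $t\to\infty$. We have $w_\tau+Aw=(\mu_{0,j}/\mu_{0,j-1})^sf(w)$. The right side is bounded in $L^1+L^\infty$: in \eqref{main1}, the bubbles with $i<j$ give a bounded contribution, and those with $i\ge j$ a contribution of mass $O((\mu_{0,i}/\mu_{0,j})^m)$. Since $f$ preserves $C^\gamma$ bounds for $\gamma\le p$, finitely many applications of Lemma \ref{reg} bound $w(\cdot,0)$ in $C^\gamma$, for some $\gamma>1$, on $\Omega=\{\frac12\le|y|\le2\}$. So the convergence holds in $C^1(\Omega)$. Moreover $u(\cdot,t)$ vanishes on a sphere $S_j(t)$ of radius $\bar\mu_j(1+o(1))$.

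For $l=(l_2,\dots,l_k)$ and $l_1=0$, let $W_l=\sum_i\iota_iU_{[e^{l_i}\mu_{0,i}]}$. Uniformly for bounded $l$,
\[
\mu_{0,j-1}^mW_l(\bar\mu_jy)\to\iota_j\alpha_{n,s}\big(e^{ml_j}|y|^{-2m}-e^{-ml_{j-1}}\big)\quad\text{in }C^1(\Omega).
\]
The map $l\mapsto(e^{ml_j}-e^{-ml_{j-1}})_{2\le j\le k}$ vanishes at $0$ and has invertible derivative there. By Brouwer's theorem, there is $l=l(t)\to0$ such that $W_l$ vanishes on all the $S_j(t)$. On $\bar\mu_j\Omega$, the functions $u$ and $W_l$ then have a common zero, and the ratio of their radial derivatives tends uniformly to $1$. By Cauchy's mean value theorem, so does $u/W_l$. Outside these annuli, the largest bubble exceeds the sum of the others by a factor at least $4^m+o(1)$. There $u/W_l\to1$ uniformly by \eqref{main1}. This proves \eqref{main2} with $\mu_j=e^{l_j}\mu_{0,j}$.
\end{proof}

\appendix
\section{Some estimates for the interaction of the bubbles}

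\begin{proof}[Proof of Lemma \ref{error}]
Let $z=r/\mu_j$. By \eqref{scal} and \eqref{basic},
\[
\frac{|\K_j\varphi|}{r^{-2s}\Theta}\lesssim z^{2s}\la z\ra^{-4s}+z^{b+2s}\la z\ra^{-2m}\lesssim\min\{z,z^{-1}\}^s,
\]
because $2m-b-2s=m-2s+sp>s$.

To estimate $E$, expand $f(\bar U)$ and $f'(\bar U)$ around the largest bubble at the given point. If $M\ge M'$ are the two largest values among the $U_i$, the errors are $O(M^{p-1}M')$ and $O(M'^{\,p-1})$. Since $p<2$, we have $M^{p-1}M'\le(MM')^\theta\le M'^{\,p-1}M$. Hence
\[
|E|\lesssim\sum_{i<j}\min\big\{U_j^{p-1}U_i,(U_iU_j)^\theta\big\}+\sum_{i<j}(U_iU_j)^{\frac{p-1}2}|\varphi|+|\varphi|^p .
\]
For $i<j$ we have $U_i\lesssim\mu_{j-1}^{-m}\approx\eps_j\mu_j^{-m}$, and so $U_iU_j\lesssim\eps_jr^{-2m}$. By this and \eqref{basic}, the last two terms are $O(|t|^{-\delta}r^{-2s}\Theta)$. By \eqref{scal}, the minimum divided by $r^{-2s}\Theta$ is at most a constant times
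\[
\min\big\{\eps_j^{1-\theta}z^{b+2s},\,z^{-sp}\big\}\lesssim|t|^{-\delta}.\qedhere
\]
\end{proof}

\begin{lemma}\label{proj}
The estimates \eqref{two} hold on an admissible interval.
\end{lemma}

\begin{proof}
From $U_l\lesssim\mu_l^m|x|^{-2m}$ and $2m<n<4m$ we get, for all $i,l$,
\begin{equation}\label{inter}
\la U_l,U_i\ra\lesssim\mu_l^m\mu_i^{2s-m},\qquad\int U_l^qU_i^{p+1-q}\lesssim\Big(\frac{\mu_l}{\mu_i}\Big)^{mq}\quad\Big(1\le q<\frac{p+1}2\Big).
\end{equation}
Also $\int U_lU_i^p=\int U_l^pU_i$, since $A$ is symmetric.

\emph{The first estimate.} We have $|h_j|\le\sum_{i\ne j}U_i+|\varphi|$. By \eqref{inter} and \eqref{sizes}, $\mu_j^{-2s}\la U_i,U_j\ra$ is $O(\eps_j)$ for $i>j$. For $i<j$ it is $O(\lambda_j^{m-2s})=O(\eps_j^{2(1-\theta)})$. Let $\nu=2\theta(1-\theta)$. Then $1-\theta<\nu<\theta$, and $2s\nu<4s(1-\theta)=\frac{2s}m(m-2s)<m-2s$. So \eqref{basic} gives
\[
\mu_j^{-2s}\la|\varphi|,U_j\ra\lesssim\eps_j^\nu\int|y|^{2s\nu-m}U\,dy\lesssim\eps_j^\nu .
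\]
All three exponents of $\eps_j$ exceed $1-\theta$, which proves the estimate.

\emph{The second estimate.} Write $h_j=B+w$, where $B=\iota_{j-1}U_{j-1}$ for $j\ge2$ and $B=0$ for $j=1$. Put
\[
\Phi(\xi)=\min\big\{U_j^{p-1}\xi^2,\,U_j|\xi|^p\big\}.
\]
Then $\Phi(\xi)/|\xi|$ increases with $|\xi|$, $\Phi(C\xi)\le C^2\Phi(\xi)$ for $C\ge1$, and $U_j|N_j'(\xi)|\lesssim\Phi(\xi)/|\xi|$. For $0<\eta\le1$, distinguishing the cases $|w|\le\eta|B|$ and $|w|>\eta|B|$, we find
\begin{equation}\label{eta}
U_j|N_j(B+w)-N_j(B)|\lesssim\frac{|w|}{|B|+|w|}\Phi(|B|+|w|)\lesssim\eta\,\Phi(B)+\eta^{-2}\Phi(w).
\end{equation}
By \eqref{inter} and \eqref{sizes}, $\int\Phi(B)\lesssim\eps_j$, and $\int\Phi(U_i)\le\int U_jU_i^p\lesssim|t|^{-\delta}\eps_j$ for $i\ne j-1,j$. Next fix $q$ with $\max\{p,1/\theta\}<q<2$. Choose $\nu\in(1/q,\theta)$ so close to $1/q$ that $mq+2s\nu q<n$. This is possible because $n=2m+2s$. Since $\Phi(\xi)\le U_j^{p+1-q}|\xi|^q$, \eqref{basic} gives
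\[
\int\Phi(\varphi)\lesssim\eps_j^{\nu q}\int|y|^{(2s\nu-m)q}U^{p+1-q}\,dy\lesssim\eps_j^{\nu q}\lesssim|t|^{-\delta}\eps_j .
\]
Hence $\int\Phi(w)\lesssim|t|^{-\delta}\eps_j$. Taking $\eta=|t|^{-\delta/3}$ in \eqref{eta} and decreasing $\delta$, we obtain
\[
\la N_j(h_j),Z_j\ra=\la N_j(B),Z_j\ra+O(|t|^{-\delta}\eps_j).
\]
This settles the case $j=1$.

Let $j\ge2$ and fix $1<q<\frac{p+1}2$. Distinguishing the cases $|B|\le U_j$ and $|B|>U_j$, we have
\[
U_j|N_j(B)-f(B)|\lesssim\min\{U_j|B|^p,U_j^p|B|\}\le U_j^qU_{j-1}^{p+1-q}.
\]
By \eqref{inter}, the integral of the right side is $O(\eps_j^q)$. Finally, $|U(\lambda y)-U(0)|\lesssim|\lambda y|^s$ and $|VZ|\lesssim\la y\ra^{-n-2s}$, so
\[
\la U_{j-1}^p,Z_j\ra=\la U_{j-1},V_jZ_j\ra=\lambda_j^m\int U(\lambda_jy)\,VZ\,dy=\lambda_j^m\Big(U(0)\int VZ+O(\lambda_j^s)\Big).
\]
Since $\int VZ=(mp-n)\int U^p=-m\int U^p$, the leading term is $-c\|Z\|^2\lambda_j^m$.
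\end{proof}

\section{Some estimates for the fractional heat operator}

The kernel $K_\tau(x)$ of $e^{-\tau A}$ is positive, smooth for $\tau>0$, and has mass one. It satisfies
\begin{equation}\label{K}
|\nabla^lK_\tau(x)|\lesssim_l\tau\,(\tau^{1/2s}+|x|)^{-n-2s-l},\qquad\int_0^\infty K_\tau(x)\,d\tau=C|x|^{-2m}.
\end{equation}
See \cite{BG} for $l=0$. The bounds on derivatives follow because $\nabla K_\tau$ is a constant multiple of $x$ times the radial kernel of dimension $n+2$, see \cite{BJ}. The second formula gives the kernel of $A^{-1}$. By homogeneity,
\begin{equation}\label{riesz}
A^{-1}|x|^{-\gamma-2s}=C_\gamma|x|^{-\gamma},\qquad0<\gamma<2m .
\end{equation}

\begin{lemma}\label{kernel}
\textup{(a)} For $0<\gamma<n$, $e^{-\tau A}|x|^{-\gamma}\lesssim(\tau^{1/2s}+|x|)^{-\gamma}$.

\textup{(b)} If $h\ge0$ is integrable and $h\lesssim|x|^{-n}$, then $A^{-1}h\lesssim|x|^{-2m}$.

\textup{(c)} If $h\ge0$ and $t\in I$, then $\int_{t_0}^t|\tau|^{-\sigma}e^{-(t-\tau)A}h\,d\tau\lesssim|t|^{-\sigma}A^{-1}h$.
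\end{lemma}

\begin{proof}
(a) Scale to $\tau=1$. The region $|y|\ge\la x\ra/2$ contributes $O(\la x\ra^{-\gamma})$. So does its complement, where $K_1(x-y)\lesssim\la x\ra^{-n}$.

(b) Use integrability where $|x-y|\ge|x|/2$, and the pointwise bound elsewhere.

(c) The times with $|\tau|\ge|t|/2$ are handled by the second formula in \eqref{K}. Other times occur only if $0<\tau<t/2$. For these, \eqref{K} gives $K_{t-\tau}(x)\lesssim t^{-1}|x|^{-2m}$, and $\int_0^{t/2}\tau^{-\sigma}d\tau\lesssim t^{1-\sigma}$.
\end{proof}

\begin{lemma}\label{decay}
Let $0\le M\lesssim|y|^{-\gamma}$ for some $\gamma\in[0,m]$. If $M\lesssim A^{-1}(VM+U)$, then $M\lesssim|y|^{2s-2m}$. If $M\lesssim A^{-1}(VM)$, then $M\lesssim U$.
\end{lemma}

\begin{proof}
We have $V\lesssim|y|^{-\kappa}$ for all $\kappa\in[0,4s]$. So $M\lesssim|y|^{-\gamma}$ implies $VM\lesssim|y|^{-\gamma'-2s}$ whenever $|\gamma'-\gamma|\le2s$. Also $U\lesssim|y|^{-\gamma'-2s}$ for $0<\gamma'\le2m-2s$. By \eqref{riesz} and iteration, $M\lesssim|y|^{-\gamma'}$ for every $\gamma'\in(0,2m-2s]$ in the first case, and for every $\gamma'\in(0,2m)$ in the second. In the second case we deduce $VM\lesssim\min\{|y|^{-s},|y|^{-n-s}\}$. Then $A^{-1}(VM)$ is bounded, and it is $O(|y|^{-2m})$ by Lemma \ref{kernel}(b).
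\end{proof}

\begin{lemma}\label{reg}
Let $w_\tau+Aw=G$ on $\R^n\times[-1,0]$ in the sense of Duhamel's formula, with $w(-1)$ and $G(\tau)$ bounded in $L^1+L^\infty$. Suppose that $G(\tau)$ is bounded in $C^\gamma(\Omega)$, where $\gamma\ge0$ and $\Omega$ is open. Then $w(\tau)$ is bounded in $C^{\gamma'}(\Omega')$ for $\gamma'<\gamma+2s$, $\Omega'\Subset\Omega$ and $\tau$ bounded away from $-1$. In particular, bounded continuous Duhamel solutions of \eqref{heat} are classical after the initial time.
\end{lemma}

\begin{proof}
Split $G$ with a cut-off supported in $\Omega$ and equal to $1$ near $\overline{\Omega'}$. By \eqref{K}, the initial value and the far part of $G$ give functions with bounded derivatives of all orders in $\Omega'$. For the near part, \eqref{K} gives $\|e^{-\tau A}h\|_{C^{\gamma'}}\lesssim\tau^{-\kappa}\|h\|_{C^\gamma}$ for $0<\tau\le1$ and some $\kappa<1$. This is integrable in $\tau$. For a bounded solution of \eqref{heat}, two applications give a local bound in $C^{\gamma'}$ with $\gamma'>2s$. Hence $Au$ and $u_t$ are continuous.
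\end{proof}

\begin{thebibliography}{99}
\bibitem{BG} R. M. Blumenthal and R. K. Getoor, Some theorems on stable processes, Trans. Amer. Math. Soc. 95 (1960), 263--273.
\bibitem{BJ} K. Bogdan and T. Jakubowski, Estimates of heat kernel of fractional Laplacian perturbed by gradient operators, Comm. Math. Phys. 271 (2007), 179--198.
\bibitem{CWWY} L. Cai, J. Wang, J.-C. Wei and W. Yang, Infinite-time bubble towers in the fractional heat equation with critical exponent, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 26 (2025), 2177--2239; arXiv:2209.10065.
\bibitem{CFW} S. Chen, R. L. Frank and T. Weth, Remainder terms in the fractional Sobolev inequality, Indiana Univ. Math. J. 62 (2013), 1381--1397; arXiv:1205.5666.
\bibitem{CMM} R. C\^ote, Y. Martel and F. Merle, Construction of multi-soliton solutions for the $L^2$-supercritical gKdV and NLS equations, Rev. Mat. Iberoam. 27 (2011), 273--302.
\bibitem{DDS} J. D\'avila, M. del Pino and Y. Sire, Nondegeneracy of the bubble in the critical case for nonlocal equations, Proc. Amer. Math. Soc. 141 (2013), 3865--3870.
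\bibitem{DDW} J. D\'avila, M. del Pino and J. Wei, Singularity formation for the two-dimensional harmonic map flow into $S^2$, Invent. Math. 219 (2020), 345--466.
\bibitem{DMW} M. del Pino, M. Musso and J. Wei, Existence and stability of infinite time bubble towers in the energy critical heat equation, Anal. PDE 14 (2021), 1557--1598.
\bibitem{DSW} B. Deng, L. Sun and J. Wei, Sharp quantitative estimates of Struwe's decomposition, arXiv:2103.15360.
\bibitem{HK} S. Hwang and K. Kim, Construction of infinite time bubble tower solutions to critical wave maps equation, arXiv:2603.01793.
\bibitem{JK} U. Jeong and T. Kim, Classification for the $2$-equivariant harmonic map heat flow and the radial energy-critical nonlinear heat equation in dimension $6$, arXiv:2609.27683.
\bibitem{KM} K. Kim and F. Merle, On classification of global dynamics for energy-critical equivariant harmonic map heat flows and radial nonlinear heat equation, Comm. Pure Appl. Math. (2025); arXiv:2404.04247.
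\bibitem{Lieb} E. H. Lieb, Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities, Ann. of Math. 118 (1983), 349--374.
\bibitem{MZ} F. Merle and H. Zaag, Stability of the blow-up profile for equations of the type $u_t=\Delta u+|u|^{p-1}u$, Duke Math. J. 86 (1997), 143--195.
\bibitem{MSWZZ} M. Musso, Y. Sire, J. Wei, Y. Zheng and Y. Zhou, Infinite time blow-up for the fractional heat equation with critical exponent, Math. Ann. 375 (2019), 361--424.
\bibitem{St} W. Stannat, Stability of travelling waves in stochastic Nagumo equations, arXiv:1301.6378.
\bibitem{SWZ} L. Sun, J. Wei and Q. Zhang, Bubble towers in the ancient solution of energy-critical heat equation, Calc. Var. Partial Differential Equations 61 (2022); arXiv:2109.02857.
\end{thebibliography}

\end{document}
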